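\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\rmd}{{\rm d}}
\newcommand{\Next}{{\cal N}_{\rm ext}}
\newcommand{\Nint}{{\cal N}_{\rm int}}
\newcommand{\DD}{{\cal D}}
\newcommand{\QQ}{{\cal Q}}
\newcommand{\HH}{\hat H}
\newcommand{\PP}{{\sf P}}
\newcommand{\oh}{\tfrac12}

\begin{document}

\title{Exact interior-exterior relations for magnetic edge states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of states which a hard-walled antidot pushes through the $N$th Landau level is given exactly by its flux and the eigenphases of an $N\times N$ unitary matrix, for any simply connected shape and at any field. This turns the semiclassical correlation between interior and exterior edge states into an exact inequality. For analytic billiards and small cyclotron radii the inequality is saturated up to an exponentially small shift.
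\end{abstract}

\maketitle

A recurring theme in quantum chaos is that the spectrum inside a billiard leaves its mark on the wave problem outside \cite{duality}. A homogeneous magnetic field offers the most direct setting for this idea, since the dot and the complementary antidot then both have eigenvalues to compare. Here we ask how much of their relation holds {\em exactly}.

Hornberger and Smilansky \cite{HS,HSrep} found that the edge states of the two problems come in pairs. Let $\nu$ be the energy in units of $\hbar\omega_{\rm c}$ and $b=\sqrt{2\hbar/(m\omega_{\rm c})}$ the magnetic length, so that the cyclotron radius is $\rho=b\sqrt\nu$. An interior level $\nu_i$ and its exterior partner $\nu_j'$ lie on opposite sides of a Landau level $\nu_0=N+\oh$ and obey
\begin{equation}\label{eq:HS}
 \frac{\nu_i-\nu_0}{w_i}\simeq\frac{\nu_0-\nu_j'}{w_j'} ,
\end{equation}
with weights $w=|\rmd\ln\nu/\rmd\ln b^2|$. Thus the two levels, extrapolated linearly in $b^2$, arrive at the Landau level together. The relation was obtained from periodic orbit theory in the diagonal approximation and confirmed numerically. It presupposes that no cyclotron circle meets the boundary more than twice. It comes without an error bound, and it does not say in advance which levels are partners.

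The obstacle to a sharper statement is the exterior spectrum, which has infinitely many levels above every Landau level and hence no ordinary counting function. Rigorous work has dealt with the asymptotics of these clusters \cite{PR} and with the flow of levels under a change of the boundary condition \cite{GS}. Exact counts were obtained recently for the {\em interior}. At zero field, Tang and Wang \cite{TW} attached a unitary operator on $\ell^2$ to the boundary curve, and Baur \cite{BaurJordan} showed that its eigenphases turn Weyl's law into an identity. In a magnetic field a formula of this type is known for the disk \cite{BaurDisk}. We shall see that for general shapes the magnetic identity belongs to the {\em exterior}, and that it fails in the interior.

This Letter has two aims. The first is an exact formula, Eq.~\eqref{eq:main}, for the exterior count at the Landau levels. It requires neither the semiclassical limit nor any assumption on the classical motion. The second is to compare it with the interior count. This gives the general inequality \eqref{eq:ineq} and, for small cyclotron radii, the exponentially accurate relations \eqref{eq:twosided} and \eqref{eq:pair}.

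We take the billiard $\Omega$ to be the inside of a Lipschitz Jordan curve $\Gamma$, so that corners are allowed, and impose Dirichlet conditions on both sides. Positions $z=x+iy$ are measured in units of $b$. A billiard of area ${\cal A}$ contains $\Phi={\cal A}/(\pi b^2)$ flux quanta, and the free Hamiltonian is
\begin{equation}
 \HH=a^\dagger a+\oh,\qquad
 a=\bar\partial+\frac z2,\qquad
 a^\dagger=-\partial+\frac{\bar z}2 ,
\end{equation}
with $\partial=\partial/\partial z$ and $[a,a^\dagger]=1$. Let $P_n$ project on the level $n+\oh$. We consider $N\ge1$ and call the elements of the range of $P_N$ Landau states. The quadratic form of $\HH-\nu_0$ is
\begin{equation}
 q[u]=\|au\|^2-N\|u\|^2 .
\end{equation}
Its domain $\QQ$ has the squared norm $\|au\|^2+\|u\|^2$, which is locally equivalent to that of the Sobolev space $H^1$. The number $\Nint$ of interior levels not exceeding $\nu_0$ is the largest dimension of a subspace of $H^1_0(\Omega)$ on which $q\le0$.

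To count exterior levels we use sources placed on the billiard. Let $\DD$ be the Hilbert space of distributions $f$ supported in $\overline\Omega$ for which $\|f\|_-^2=\sum_n\|P_nf\|^2/(n+1)$ is finite. It is the dual of $H^1(\Omega)$. For $\nu$ in the gap $\nu_0-1<\nu<\nu_0$ we define on $\DD$ the form
\begin{equation}\label{eq:Mnu}
 M_\nu[f]=\langle f,(\HH-\nu)^{-1}f\rangle
 =\sum_{n=0}^\infty\frac{\|P_nf\|^2}{n+\oh-\nu} .
\end{equation}
Each $P_n$ is compact on $\DD$ by elliptic regularity, and the coefficients in \eqref{eq:Mnu} differ from $1/(n+1)$ by $O(n^{-2})$. Hence $M_\nu$ is $\|f\|_-^2$ plus a compact form, and it has a finite number $\xi(\nu)$ of negative eigenvalues.

A source is a null vector of $M_\nu$ precisely if its wave $(\HH-\nu)^{-1}f$ vanishes in $\Omega$, that is, if the wave is an exterior eigenfunction. Since $M_\nu$ increases strictly with $\nu$, the function $\xi$ drops by one at each exterior level, counted with multiplicity. We give the {\em label} $j$ to the level at which it drops from $j$ to $j-1$. The additive constant in $\xi$ has a physical meaning as well. By the Birman-Schwinger principle \cite{ADH} and the density of $L^2(\Omega)$ in $\DD$, $\xi(\nu)$ is the number of levels which rise through $\nu$ when a potential step on $\Omega$ is raised from zero to infinity. Therefore
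\begin{equation}
 \Next=\lim_{\nu\uparrow\nu_0}\xi(\nu)
\end{equation}
is the number of states which the antidot has pushed up to or through the Landau level.

This number is governed by the solutions of $(\HH-\nu_0)u=0$ which also satisfy $a^{N+1}u=0$. We call them {\em Landau waves}. They may be defined on any open set. For a Landau wave the functions $\psi_k=\sqrt{k!/N!}\,a^{N-k}u$, $0\le k\le N$, form a ladder with $a\psi_k=\sqrt k\,\psi_{k-1}$ and, for $k<N$, $a^\dagger\psi_k=\sqrt{k+1}\,\psi_{k+1}$. The Landau waves are thus the functions $u=(a^\dagger)^N\psi_0/\sqrt{N!}$ for which $e^{|z|^2/2}\psi_0$ is holomorphic. For $k<N$ the ladder relations read
\begin{align}\label{eq:ladder}
 \rmd\psi_k={}&\oh(\bar z\,\rmd z-z\,\rmd\bar z)\,\psi_k\nonumber\\
 &-\sqrt{k+1}\,\psi_{k+1}\,\rmd z+\sqrt k\,\psi_{k-1}\,\rmd\bar z .
\end{align}
Along a curve on which $u=\psi_N$ vanishes, they close into an ordinary differential equation for $\Psi=(\psi_0,\dots,\psi_{N-1})^T$,
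\begin{equation}\label{eq:ode}
 \rmd\Psi=\omega\Psi,\quad
 \omega=\oh(\bar z\,\rmd z-z\,\rmd\bar z)-\alpha\,\rmd z+\alpha^\dagger\rmd\bar z .
\end{equation}
Here $\alpha$ is the truncated annihilation matrix, with nonzero entries $\alpha_{k-1,k}=\sqrt k$. Since $\omega$ is anti-Hermitian, one counterclockwise turn around $\Gamma$ defines a unitary $N\times N$ matrix $U$. It is a holonomy of the Wilczek-Zee type \cite{WZ} and the magnetic counterpart of the operator of Ref.~\cite{TW}. Write its eigenvalues as $e^{i\theta_k}$ with $0\le\theta_k<2\pi$. Our main result is
\begin{equation}\label{eq:main}
 \Next=N\Phi-\frac1{2\pi}\sum_{k=1}^N\theta_k .
\end{equation}
We prove it by growing the billiard from a point and showing that both sides jump at the same moments and by the same amounts.

For the right-hand side we follow the argument given at zero field in Refs.~\cite{TW,BaurJordan}. If $\Pi$ projects on the last component of $\Psi$, then $[\alpha,\alpha^\dagger]=1-N\Pi$, and so
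\begin{equation}\label{eq:curv}
 \rmd\omega-\omega\wedge\omega=2iN\,\Pi\;\rmd x\wedge\rmd y .
\end{equation}
Let $z(t,\sigma)$, $0\le\sigma\le2\pi$, be a smooth expanding family of closed curves $\Gamma_t$, with Jacobian $J>0$, and write $\omega=\omega_t\rmd t+\omega_\sigma\rmd\sigma$. Let $Y(t,\sigma)$ be the unitary solution of \eqref{eq:ode} obtained by moving first along the line $\sigma=0$ and then along $\Gamma_t$. The matrix $U_t=Y(t,0)^\dagger Y(t,2\pi)$ is similar to the holonomy of $\Gamma_t$. From \eqref{eq:curv} one finds
\[
 \partial_\sigma\big[Y^\dagger(\partial_t-\omega_t)Y\big]=2iNJ\,Y^\dagger\Pi Y .
\]
The bracket vanishes at $\sigma=0$ and equals $U_t^\dagger\partial_tU_t$ at $\sigma=2\pi$. Hence
\begin{equation}\label{eq:B}
 U_t^\dagger\partial_tU_t=iB_t,\qquad
 B_t=2N\!\int_0^{2\pi}\! Y^\dagger\Pi Y J\,\rmd\sigma .
\end{equation}
The matrix $B_t$ is positive definite: if the last component of a solution vanishes along $\Gamma_t$, the rows of \eqref{eq:ode} force the other components to vanish one after the other. All eigenphases therefore increase strictly, at the total rate ${\rm tr}\,B_t=2\pi N\,\partial_t\Phi$. The right-hand side of \eqref{eq:main} is thus piecewise constant and continuous from the right, and it jumps by $\dim\ker(U_t-1)$. If the family starts from a point, the initial value is zero.

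Turning to the left-hand side, we first carry out the limit $\nu\uparrow\nu_0$. On the subspace $\DD_0=\{f\in\DD:P_Nf=0\}$ put
\begin{equation}
 Gf=\sum_{n\ne N}\frac{P_nf}{n-N},\qquad M[f]=\langle f,Gf\rangle .
\end{equation}
If $u\in\QQ$ and $f=(\HH-\nu_0)u$ is supported in $\overline\Omega$, then $f\in\DD_0$, $Gf=u-P_Nu$, and $M[f]=q[u]$. Let $n_-$ and $n_0$ be the numbers of negative and zero eigenvalues of $M$ on $\DD_0$. We claim that
\begin{equation}\label{eq:index}
 \Next=n_-+n_0 .
\end{equation}
Comparing the sums term by term gives $M_\nu[f]<M[f]$ for nonzero $f\in\DD_0$, so that $\Next\ge n_-+n_0$.

For the converse, let $\nu\uparrow\nu_0$ along a sequence. For each $\nu$ choose $\Next$ orthonormal sources spanning a space on which $M_\nu\le0$, and pass to weak limits. Every normalized linear combination $f$ satisfies
\[
 1+C_\nu[f]+\frac{\|P_Nf\|^2}{\nu_0-\nu}\le0 ,
\]
where the compact forms $C_\nu$ converge in norm. Its limit $f_*$ thus has $P_Nf_*=0$ and $C_{\nu_0}[f_*]\le-1$. It follows that $f_*\neq0$ and $M[f_*]=\|f_*\|_-^2+C_{\nu_0}[f_*]\le0$, which proves \eqref{eq:index}.

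The same weak limit, taken in $\DD_0$, applies to a decreasing family of closed billiards. It shows that $\Next$ eventually takes the value belonging to their intersection. If the intersection is a point this value is zero, because no nonzero source with finite norm is supported at a point.

The central step is to show that, for real analytic $\Gamma$,
\begin{equation}\label{eq:null}
 n_0=\dim\ker(U-1) .
\end{equation}
It rests on three properties of Landau waves.

First, for every $f\in\DD_0$ the function $u=Gf$ is a Landau wave in the exterior. Indeed, $(\HH-\nu_0)u=0$ there, so $h=a^{N+1}u$ obeys $a^\dagger h=0$. Hence $h=\bar g\,e^{|z|^2/2}$ with $g$ holomorphic. If $u$ is cut off smoothly near the billiard, $\HH-\nu_0$ maps it to a smooth function of compact support, so it lies in the domain of every power of $\HH$. Thus $h$ is square integrable near infinity. This forces all Laurent coefficients of $g$ to vanish, and $h=0$ in the connected exterior.

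Second, if a Landau wave on one side of $\Gamma$ is in $H^1$ up to the boundary, then $\psi_k\in H^{N+1-k}$ there. To see this we use Lions' lemma \cite{AG}: on a bounded Lipschitz domain, a distribution with gradient in $H^s$, $s$ any integer, belongs to $H^{s+1}$. Initially all $\psi_k$ lie in $H^{-N}$, and \eqref{eq:ladder} expresses the gradients of $\psi_0,\dots,\psi_{N-1}$ through the $\psi_k$ themselves. Repeated use of the lemma gives the claim. In particular, \eqref{eq:ladder} holds for the boundary values along $\Gamma$.

Third, the Landau waves in $H^1(\Omega)$ are exactly the $H^1(\Omega)$ limits of Landau states. Such limits clearly satisfy the two defining equations. Conversely, the holomorphic function $e^{|z|^2/2}\psi_0$ of a Landau wave lies in $H^{N+1}(\Omega)$. Dilating in the conformal disk coordinate approximates it in this norm by functions holomorphic near $\overline\Omega$. By Runge's theorem these are limits of polynomials, and polynomials yield Landau states.

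Now $\DD_0$ is the annihilator of the Landau states in the dual of $H^1(\Omega)$. By the third property, a function in $H^1(\Omega)$ is annihilated by $\DD_0$ if and only if it is a Landau wave. Hence $f\in\DD_0$ is a null vector of $M$ if and only if $u=Gf$ is a Landau wave on {\em both} sides of $\Gamma$. Such a source is carried by $\Gamma$. Since $u$ does not jump, the jump of $\Psi$, interior minus exterior, is a periodic solution of \eqref{eq:ode}. If this jump is zero, $\psi_0$ solves $a\psi_0=0$ in the whole plane, so $u$ is smooth and $f=0$. Thus $n_0\le\dim\ker(U-1)$.

Conversely, let $\Psi$ be a periodic solution of \eqref{eq:ode}. It is real analytic, so $e^{|z|^2/2}\psi_0$ continues holomorphically to a neighborhood of $\Gamma$. Take a smooth cutoff $\eta$ supported in this neighborhood and equal to one near $\Gamma$. With $1_\Omega$ the indicator function of $\Omega$, put
\begin{equation}\label{eq:split}
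\begin{gathered}
 \kappa=1_\Omega\,\psi_0\,\bar\partial\eta,\qquad
 r=a^\dagger(aa^\dagger)^{-1}\kappa,\\
 v=1_\Omega\,\eta\,\psi_0-r .
\end{gathered}
\end{equation}
This is the usual $L^2$ solution of a $\bar\partial$ problem \cite{Hormander}. One has $ar=\kappa$, and $\|r\|\le\|\kappa\|$ because $aa^\dagger\ge1$. Moreover, $r$ lies in the domain of every power of $\HH$.

On each side of $\Gamma$ we have $av=0$, and we define there the Landau wave $u=(a^\dagger)^Nv/\sqrt{N!}$. The jumps of its ladder obey \eqref{eq:ladder} along $\Gamma$, and the lowest jump is $\psi_0$. Since $\rmd z\ne0$, these equations determine the higher jumps successively. The jumps therefore coincide with the components of $\Psi$, and the jump of $u$ is zero. Hence $u\in\QQ$, and $f=(\HH-\nu_0)u$ is a null vector with the prescribed jump. This proves \eqref{eq:null}. For later use, Green's formula gives the source explicitly,
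\begin{equation}\label{eq:source}
 \langle\ell,f\rangle=\frac i2\sqrt N\oint_\Gamma\bar\ell\,\psi_{N-1}\,\rmd\bar z ,
 \qquad \ell\in\QQ .
\end{equation}

We now argue as in Smale's proof of the Morse index theorem \cite{Smale}. For analytic $\Gamma$ let $\Omega_t$, $0<t\le1$, be the image of the disk of radius $t$ under the Riemann map. The spaces $\DD_0(t)$ increase with $t$. Hence $\Next(t)$ is nondecreasing. By the remark after \eqref{eq:index} it is continuous from the right and vanishes for small $t$.

Its left limit at $t$ is $n_-(t)$. Indeed, a function in $H^1(\Omega_t)$ annihilated by all $\DD_0(t')$ with $t'<t$ is a Landau wave in each $\Omega_{t'}$, and hence in $\Omega_t$. These spaces are therefore dense in $\DD_0(t)$, and the left limit is at least $n_-(t)$. If it were larger, some $\DD_0(t')$ would contain a nonzero $f$ with $M[f]\le0$ which is orthogonal to the negative eigenspace for $\Omega_t$. Such an $f$ is a null vector for $\Omega_t$ and is carried by $\Gamma_t$, which contradicts its support in $\overline{\Omega}_{t'}$. So $\Next$ jumps by $n_0(t)=\dim\ker(U_t-1)$, and \eqref{eq:main} follows for analytic curves.

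A Lipschitz curve is approached from outside by the level curves of the exterior conformal map, as in Ref.~\cite{BaurJordan}. For a rectifiable boundary their tangent vectors converge in $L^1$ \cite{Duren}, so that $U$ and $\Phi$ converge. The eigenphases decrease to their limits, by \eqref{eq:B}, and thus converge within $[0,2\pi)$. Since $\Next$ is continuous from outside, the proof of \eqref{eq:main} is complete.

Equation \eqref{eq:main} implies $N\Phi-N<\Next\le N\Phi$, with a margin which does not depend on the perimeter. For $N=1$ one has $U=e^{2\pi i\Phi}$, and therefore
\begin{equation}\label{eq:floor}
 \Next=\lfloor\Phi\rfloor\qquad(N=1)
\end{equation}
for {\em every} shape. For $N=2$, $U$ is $e^{2\pi i\Phi}$ times the $SU(2)$ rotation of a ball of radius $b/2$ rolled once around the billiard. The derivation also applies to finitely many antidots with disjoint closures. The exterior is still connected, Runge's theorem still holds, and a null vector corresponds to one periodic solution on each boundary curve. Hence $\Next$ is exactly {\em additive}, however close the antidots are.

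We can now compare with the interior. For $\varphi\in H^1_0(\Omega)$, extended by zero, the source $f=(\HH-\nu_0)\varphi$ lies in $\DD_0$ and has $M[f]=q[\varphi]$. The map $\varphi\mapsto f$ is injective, since no Landau state has compact support. Thus \eqref{eq:index} gives
\begin{equation}\label{eq:ineq}
 \Nint\le\Next
\end{equation}
for all shapes and fields.

If the billiard is strictly star-shaped, lowering $b$ amounts to an expansion, and both counts increase with $\Phi$. Let $\Phi_j^{\rm int}$ and $\Phi_j^{\rm ext}$ be the fluxes at which they first reach $j$. At $\Phi_j^{\rm int}$ the $j$th interior level comes down to $\nu_0$. As $\Phi\uparrow\Phi_j^{\rm ext}$, the exterior level with label $j$ rises to $\nu_0$. (At $\Phi_j^{\rm ext}$ one has $\xi(\nu)\ge j$ for any $\nu$ in the gap. This persists for slightly smaller flux, because sources supported inside $\Omega$ are dense in $\DD$.) According to \eqref{eq:ineq}, the interior level never arrives before the exterior level of equal label. For $N=1$ the exterior levels arrive precisely at $\Phi_j^{\rm ext}=j$.

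For a disk, which we center at the origin, \eqref{eq:ineq} is an equality. To see this, expand $e^{|z|^2/2}\psi_0$ of a periodic solution in powers $z^\mu$. The condition $\psi_N=0$ must hold for each power separately. Negative $\mu$ cannot occur, since $z^{N-\mu}(\bar z-\partial)^Nz^\mu$ is then a polynomial in $|z|^2$ with positive coefficients. So $\psi_0$ continues to the whole disk, and the null vector is the source of a Dirichlet eigenfunction extended by zero. Null vectors of nested billiards are mutually orthogonal with respect to $M$. The eigenfunctions obtained from all concentric subdisks therefore span a space of dimension $\Next$ on which $q=0$, and $\Nint\ge\Next$. For the disk, \eqref{eq:main} thus also counts the interior levels, as does the formula of Ref.~\cite{BaurDisk}.

In general the inequality is strict. A sufficiently thin billiard has $\Nint=0$, while $\Next$ grows without bound with its length. Even for a noncircular ellipse, the shape studied in Ref.~\cite{HS}, one has $\Phi_j^{\rm int}>\Phi_j^{\rm ext}$ for $N=1$ and all $j$. Indeed, at $\Phi=j$ we have $n_-=j-1$. If $\Nint$ were equal to $j$, some $\varphi\in H^1_0(\Omega)$ would yield a null vector and would be a Landau wave, $\varphi=(\bar zg-g')e^{-|z|^2/2}$ with $g$ holomorphic in $\Omega$. Then $\bar z=g'/g$ on $\Gamma$. This is impossible, because the analytic continuation of $\bar z$ from an ellipse has branch points at the foci \cite{Davis}.

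The discrepancy is nevertheless extremely small in strong fields. For every real analytic $\Gamma$ there are constants $\rho_0,c>0$, depending only on the curve, such that
\begin{equation}\label{eq:twosided}
 0\le\Next-\Nint\le\#\{k:\theta_k\le e^{-c/b^2}\}
\end{equation}
whenever $\rho=b\sqrt{\nu_0}\le\rho_0$. This range contains the semiclassical limit $b\to0$, $N\to\infty$ at fixed small $\rho$. In the proof, $c$ and $C$ denote positive constants depending only on the curve, and $\PP$ denotes any bound of the form $Cb^{-C}$. Note that $N\le\rho_0^2/b^2$ and that $b<\rho_0$ is small.

Choose a closed disk $D$ inside $\Omega$ and describe the ring between $\partial D$ and $\Gamma$ conformally by $z=Z(\zeta)/b$, where $\zeta=t+i\sigma$, $0\le t\le T$, and $\sigma$ is taken modulo $2\pi$. By reflection, $Z$ remains conformal for $-3d<t<T+3d$ with some small $d>0$. From now on $\Gamma_t$ denotes the curves of constant $t$, and $\Omega_t$ their insides. We shall show that
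\begin{equation}\label{eq:key}
 \Nint(\Omega)\ge\Next(\Omega_{T-2\delta}),\qquad \delta=e^{-c_1/b^2},
\end{equation}
for some $c_1>0$. This implies \eqref{eq:twosided}. The eigenphases move at a rate of at most $\|B_t\|\le\PP$, so those which pass through zero for $T-2\delta<t\le T$ do so once and end up in $[0,\PP\delta]$.

We let the radius of $D$ vary in a fixed compact interval. The map $Z$ depends continuously on it, so all constants can be taken uniform. At most $N\Phi\le Cb^{-4}$ of these disks have $\det(U-1)=0$. We can therefore select one for which $\Next$ does not change when the radius grows by the fraction $cb^4$. Then $\det(U_t-1)\ne0$ for $0<t\le2\delta$.

We first show that the null vectors have waves which are exponentially small outside. Let $\Psi$ be a periodic solution on $\Gamma_t$ with $|\Psi|=1$. Along this curve $X=e^{|z|^2/2}\Psi$ obeys
\[
 \rmd X=(\bar z\,\rmd z-\alpha\,\rmd z+\alpha^\dagger\rmd\bar z)X .
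\]
Replacing $\bar z$ by $S(\zeta)=\overline{Z(2t-\bar\zeta)}/b$ turns this into a holomorphic linear equation, which continues $X$ periodically off the curve. At $\zeta=t+\tau+i\sigma$, with primes denoting $\zeta$ derivatives, we have
\begin{gather*}
 \Big|\partial_\tau\ln\big(|X|e^{-|z|^2/2}\big)-{\rm Re}\,[(S-\bar z)z']\Big|
 \le\frac{C\sqrt N}{b},\\
 {\rm Re}\,[(S-\bar z)z']=-2\tau|z'|^2\,(1+O(\tau)) .
\end{gather*}
Integration gives, for small $d$ and $|\tau|\le2d$,
\begin{equation}\label{eq:decay}
 |\psi_0|\le\exp\big[(-c\tau^2+C\rho|\tau|)/b^2\big] .
\end{equation}
For small $\rho_0$ this is at most $\delta^2$ in the ring $-2d\le\tau\le-d$, which fixes $c_1$. We let the cutoff $\eta$ in \eqref{eq:split} rise from zero to one in this ring. Then $\|r\|\le\|\kappa\|\le C\delta^2$.

Outside $\Omega_t$ we have $v=-r$. For small $\rho_0$, a disk of radius $R=\sqrt{2N+2}$ about any exterior point $z_0$ avoids the support of $\kappa$. In this disk we expand $r$ in the angular momentum states of the lowest Landau level centered at $z_0$. The coefficient of the $k$th normalized state has modulus $\sqrt\pi\,|(a^\dagger)^kr(z_0)|/\sqrt{k!}$. The states are orthogonal on the disk. Since the $k$th one has mean square radius $k+1$, those with $k\le N$ have at least half of their weight inside. Hence
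\[
 \sum_{k\le N}\frac{|(a^\dagger)^kr(z_0)|^2}{k!}
 \le\frac2\pi\int_{|z-z_0|<R}|r|^2 .
\]
Integrating over $z_0$, we obtain for the wave $u$ of the null vector
\begin{equation}\label{eq:tail}
 \int_{\mathbb C\setminus\Omega_t}\big(|u|^2+|au|^2\big)\le\PP\delta^4 .
\end{equation}

Next we need the null vectors to be quantitatively independent. Let $t_1\le\dots\le t_L$ be the values in $(0,T-2\delta]$ at which $U_t$ has the eigenvalue one, repeated with multiplicity. By \eqref{eq:main}, $L=\Next(\Omega_{T-2\delta})-\Next(D)\le\PP$. Choose unit vectors ${\bf v}_j$ fixed by $U_{t_j}$, and let those with equal $t_j$ be orthogonal with respect to $B_{t_j}$. The periodic solutions $Y(t_j,\sigma){\bf v}_j$ give waves $u_j$, sources $f_j$, and densities $p_j(\sigma)=\psi_{N-1}\,\partial_\sigma\bar z$.

For $t_i\ne t_j$ unitarity implies $\langle{\bf v}_i,(U_{t_j}-U_{t_i}){\bf v}_j\rangle=0$. We divide by $t_j-t_i$ and use \eqref{eq:B} with $J=|\partial_\sigma z|^2$. The first two derivatives of $Y$ are bounded by $\PP$, since $Y$ is unitary and $\omega$ and its derivatives are $O(b^{-2})$. It follows that
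\begin{equation}\label{eq:overlap}
 \Big|\int_0^{2\pi}\bar p_i\,p_j\,\rmd\sigma\Big|\le\PP\,|t_i-t_j|,\qquad i\ne j .
\end{equation}
For a lower bound on the norms, observe that \eqref{eq:ode} gives
\[
 \rmd\langle\Psi,\alpha\Psi\rangle=(1-N|\psi_{N-1}|^2)\,\rmd\bar z .
\]
Integrating between the two most distant points of $\Gamma_t$ and using $\|\alpha\|<\sqrt N$, we find $N\oint|\psi_{N-1}|^2|\rmd z|\ge{\rm diam}\,\Gamma_t-2\sqrt N\ge c/b$. Therefore
\begin{equation}\label{eq:norm}
 \int_0^{2\pi}|p_j|^2\,\rmd\sigma\ge c .
\end{equation}

We now assemble trial functions for the interior. Split the $t_j$ into groups $I$ at all gaps larger than $2\delta$. Each group has length at most $2L\delta$. Let $\eta_I(t)$ equal one on the interval spanned by $I$ and fall linearly to zero within the distance $\delta$. For coefficients $\beta=(\beta_1,\dots,\beta_L)$ put $u=\sum\beta_ju_j$, $f=\sum\beta_jf_j$, and
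\begin{equation}
 \ell=i\sum_I\eta_I(t)\sum_{j\in I}\beta_j\,p_j(\sigma) .
\end{equation}
This function is supported in $\delta\le t\le T-\delta$ and satisfies $q[\ell]\le\PP\delta^{-1}|\beta|^2$. By \eqref{eq:source}, \eqref{eq:overlap}, and \eqref{eq:norm},
\[
 \langle\ell,f\rangle=\frac{\sqrt N}2\sum_I\int_0^{2\pi}
 \Big|\sum_{j\in I}\beta_jp_j\Big|^2\rmd\sigma\ \ge\ c|\beta|^2 .
\]

Since null vectors of nested billiards are orthogonal with respect to $M$, we have $q[u]=0$ {\em exactly}. Let $\chi$ equal one in $\Omega_{T-\delta}$, fall linearly in $t$ to zero at $\Gamma$, and vanish outside. Then \eqref{eq:tail} gives $q[\chi u]\le\PP\delta^2|\beta|^2$. The function $\varphi=\chi u-\delta^{3/2}\ell$ lies in $H^1_0(\Omega)$, and since $\chi=1$ on the support of $\ell$,
\begin{align}
 q[\varphi]&=q[\chi u]-2\delta^{3/2}\langle\ell,f\rangle+\delta^3q[\ell]\nonumber\\
 &\le(\PP\delta^2-c\,\delta^{3/2})\,|\beta|^2 .
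\end{align}
For small $\rho_0$ this is negative for all $\beta\ne0$. Moreover, $\varphi$ is orthogonal with respect to $q$ to all of $H^1_0(D)$, because it equals $u$ in $D$ and $f$ vanishes there. We conclude that $\Nint(\Omega)\ge\Nint(D)+L$. As $\Nint(D)=\Next(D)$, this is \eqref{eq:key}.

If the analytic billiard is strictly star-shaped, $\Omega_{T-2\delta}$ contains $(1-C\delta)\Omega$. Then \eqref{eq:key} shows that lowering $b$ by a fraction $C\delta$ suffices for the interior count to catch up with the exterior one. Together with \eqref{eq:ineq} this gives
\begin{equation}\label{eq:pair}
 0\le\Phi_j^{\rm int}-\Phi_j^{\rm ext}\le e^{-c/b^2}
\end{equation}
for all $N$ and $j$ such that $\rho\le\rho_0$ at $\Phi=\Phi_j^{\rm ext}$, with $b$ taken at that flux. This is a rigorous form of the pair relation \eqref{eq:HS}. The partners are the levels of equal label, and none is left unpaired in this range. They reach the Landau level at the same field up to an exponentially small delay, whose sign is fixed. That field is found from $\det(U-1)=0$, without solving either eigenvalue problem.

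We close by stating the limits of these results. Equation \eqref{eq:pair} concerns the true level curves rather than their tangents, and we have not rederived the cross-correlation function of Ref.~\cite{HS}. The two-sided estimates cover analytic boundaries with $\rho\le\rho_0$, which is only part of the range in which the classical orbits are dual. The identity \eqref{eq:main} and the inequality \eqref{eq:ineq} are free of these restrictions, but they apply at the Landau levels only, since elsewhere the ladder \eqref{eq:ladder} does not terminate. The ladder also terminates for the Landau levels on a sphere, where complementary billiards may obey similar relations.

\end{document}
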